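\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\mathbb S}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\dist}{d}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Or}{O}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Notation}[Definition]{Notation}
\newtheorem{Question}[Definition]{Question}
\theoremstyle{remark}
\newtheorem{Remark}[Definition]{Remark}

\begin{document}

\title[The Li--Weinstein conjecture]{Convex realisation of locally embeddable metrics and the Li--Weinstein conjecture}
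\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Weinstein conjectured a higher-dimensional version of the Weyl embedding theorem: a smooth metric on $\Sph^n$ with nonnegative sectional curvature and positive scalar curvature embeds isometrically in $\R^{n+1}$ as soon as it does so locally. We prove the conjecture for every $n\geq4$ and disprove it for $n=3$. We also treat arbitrary closed manifolds, and show that for $n\geq4$ the moduli spaces of such metrics on $\Sph^n$ and $\RP^n$ are contractible.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Weyl problem asks for an intrinsic description of the metrics carried by boundaries of convex bodies. For surfaces it is well understood. A smooth metric of positive curvature on $\Sph^2$ embeds smoothly and isometrically in $\R^3$, by the work of Nirenberg \cite{Nir} and Pogorelov \cite{Pog}. If the curvature is only nonnegative, there is still a $C^{1,1}$ embedding (see \cite{GL} and \cite{HZ}), and Alexandrov's theorem \cite{Ale} covers singular metrics. Belegradek \cite{Bel} and Navarro \cite{Nav} used these realisations to identify moduli spaces of nonnegatively curved surfaces with spaces of convex sets.

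In dimension $n\geq3$, most metrics do not embed in $\R^{n+1}$ even locally. In 1999, Li and Weinstein conjectured that, under natural curvature assumptions, there is no further obstruction (see the introduction of \cite{LW}). That is, they conjectured a positive answer to the first of the following questions.

\begin{Question}\label{q:1}
Let $g$ be a smooth metric on $\Sph^n$ with nonnegative sectional curvature and positive scalar curvature, which is locally isometrically embeddable in $\R^{n+1}$. Does $(\Sph^n,g)$ have a smooth isometric embedding in $\R^{n+1}$?
\end{Question}

\begin{Question}\label{q:2}
What happens on other closed manifolds, and what do the moduli spaces of such metrics look like?
\end{Question}

For $n=2$, Question \ref{q:1} is the classical Weyl problem. For $n\geq3$ and positive sectional curvature, local embeddings are rigid and can be glued by monodromy. Li and Weinstein proved a priori estimates which extend the positive answer to smooth limits of locally embeddable metrics of positive sectional curvature. We are not aware of further progress on the conjecture. The difficulty lies in the regions where the second fundamental form has rank two, since local embeddings may bend there.

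\subsection{Basic definitions}

Manifolds are connected. Metrics and immersions are $C^\infty$ unless otherwise stated, and a rigid motion is any isometry of Euclidean space.

\begin{Definition}
A metric $g$ on a closed $n$-manifold $M$ is \emph{admissible} if its sectional curvature is nonnegative, its scalar curvature is positive, and every point has a neighbourhood which embeds isometrically in $\R^{n+1}$.
\end{Definition}

\begin{Definition}
Let $g$ be admissible. By \cite{CG71}, the universal cover splits isometrically as $\tilde M=\overline M\times\R^k$, with $\overline M$ closed and simply connected. Following \cite{Nav}, we call $\overline M$ the \emph{soul} and $k$ the \emph{splitting degree}.
\end{Definition}

Since the scalar curvature is positive, we have $\dim\overline M\geq2$.

\begin{Definition}
The \emph{moduli space} $\mathscr M(M)$ is the quotient of the set of admissible metrics on $M$, with the $C^\infty$ topology, by the diffeomorphism group of $M$.
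\end{Definition}

\subsection{Main results}

Our first result settles Question \ref{q:1}.

\begin{Theorem}\label{th:main}
If $n\geq4$, then every admissible metric on $\Sph^n$ is induced by a smooth embedding onto the boundary of a convex body in $\R^{n+1}$. On the other hand, there is an admissible metric on $\Sph^3$ which has no $C^2$ isometric immersion in $\R^4$.
\end{Theorem}

This is the case $M=\Sph^n$ of the next statement, in which the answer depends on the dimension of the soul.

\begin{Theorem}\label{th:soul}\leavevmode
\begin{itemize}
\item[(i)] Let $g$ be an admissible metric on a closed $n$-manifold $M$, with $\dim\overline M\neq3$. Then $\tilde M$ has a smooth isometric embedding onto $\partial D\times\R^k$, for some convex body $D\subset\R^{n+1-k}$. Any two isometric immersions of $\tilde M$ in $\R^{n+1}$ differ by a rigid motion. In particular, deck transformations act by rigid motions.
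\item[(ii)] For every $n\geq3$, there is an admissible metric on $\Sph^3\times\mathbb T^{n-3}$ whose universal cover has no $C^2$ isometric immersion in $\R^{n+1}$.
\end{itemize}
\end{Theorem}

As in dimension two, realisation gives access to moduli spaces.

\begin{Theorem}\label{th:moduli}
If $n\geq4$, then $\mathscr M(\Sph^n)$ and $\mathscr M(\RP^n)$ are contractible.
\end{Theorem}

\subsection{Sketch of the proofs}

Our results parallel those of Navarro \cite{Nav} for $\mathrm{RCD}(0,2)$-spaces. There, one splits off the flat directions and realises what remains by a convex set. The uniqueness of the realisation then forces it to respect the identifications defining the space. In \cite{Nav}, the realisation is supplied by Alexandrov's theorem. Here it has to be constructed.

Let $\Gamma$ be the closure of the set where the second fundamental form has rank at least three. By unique continuation, there is only one germ of embedding at each point of $\Gamma$, up to rigid motions. The complement of $\Gamma$ is foliated by flat leaves of dimension $n-2$, and germs can be transported along leaves. The main observation is that \emph{these leaves are convex} (Proposition \ref{prop:convex}). Thus a leaf has nonempty connected boundary unless it contains a complete flat of dimension $n-3$. This leads to two cases.

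\medskip
\paragraph{\textbf{The non-cylindrical case}}
A leaf with nonempty connected boundary receives the same germ from all of its boundary points. We show that these germs fit together on a set which is open and closed. If this set is nonempty, then $\tilde M$ embeds.

\medskip
\paragraph{\textbf{The cylindrical case}}
Otherwise, every point lies on a complete flat of dimension $n-3$. A priori, the direction of these flats could change across a region where the leaves are complete. We show that such a region is covered by the product of a convex disc with $\R^{n-2}$. Since a disc has connected boundary, no change occurs, and the soul has dimension at most three.

\medskip
\paragraph{\textbf{The three-sphere}}
For $n=3$ the leaves are intervals, and their two ends may prescribe different germs. An explicit doubly warped metric shows that this does happen.

\medskip
Following nullity leaves is a classical way to prove the \emph{uniqueness} of hypersurfaces; see Sacksteder \cite{Sac62} and Dajczer--Gromoll \cite{DG}. Convexity of flat pieces already plays a role in \cite{Sac60}. Those works start from a global immersion, which is what we lack. The cylindrical case is close in spirit to the study of nonnegatively curved graph manifolds by Florit and Ziller \cite{FZ}. Our example uses the classical bending of surfaces of revolution. Bendable hypersurfaces of rank two go back to Sbrana and Cartan (see \cite{DFT}).

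\subsection*{Organisation of the paper}
Section \ref{sec:prelim} collects facts on germs of embeddings and on the nullity. Section \ref{sec:convex} proves the convexity of the leaves and a local splitting result. Sections \ref{sec:noncyl} and \ref{sec:cyl} treat the two cases above. The main theorems are deduced in Section \ref{sec:real}.

\section{Preliminaries}\label{sec:prelim}

Until the end of Section \ref{sec:cyl}, $g$ is an admissible metric on a closed manifold $M$ of dimension $n\geq4$, and $m\coloneqq n-2$. We refer to \cite{DT} for the standard facts on hypersurfaces used below.

\subsection{Germs of embeddings}

\begin{Definition}
A \emph{shape tensor} on an open subset of $M$ is a smooth field $A$ of positive semidefinite symmetric endomorphisms satisfying the Gauss and Codazzi equations:
\[
R(v,w)=Av\wedge Aw,\qquad(\nabla_vA)w=(\nabla_wA)v.
\]
\end{Definition}

The principal curvatures of a local isometric immersion satisfy $\kappa_i\kappa_j\geq0$, and at least two of them are nonzero. So exactly one choice of unit normal makes the shape operator a shape tensor. By the fundamental theorem of hypersurfaces, shape tensors on a simply connected domain correspond bijectively to its isometric immersions in $\R^{n+1}$, up to rigid motions.

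\begin{Notation}
The \emph{nullity} at $x$ is $\Delta_x\coloneqq\{v\in T_xM: R(v,\cdot)=0\}$, and the \emph{rank} is $r(x)\coloneqq n-\dim\Delta_x$. We put
\[
\Omega\coloneqq\{r\geq3\},\qquad\Gamma\coloneqq\overline\Omega,\qquad U\coloneqq M\setminus\Gamma.
\]
\end{Notation}

A shape tensor has rank at least two, so its kernel is $\Delta$ by the Gauss equation. Hence $\Omega$ is open and $U$ is the interior of the closed set $\{r=2\}$. By the Beez--Killing theorem, the value of a shape tensor at a point of $\Omega$ is determined by $R$.

\begin{Lemma}\label{lem:ucp}
Two shape tensors on a connected open set which agree on a nonempty open subset are equal.
\end{Lemma}

\begin{proof}
Let $A,A'$ be the two tensors. Put $B\coloneqq A-A'$ and $L\coloneqq\tr(A+A')\id-(A+A')$. Since $A+A'$ is positive semidefinite of rank at least two, $L$ is positive definite. Subtracting the identities $\scal=(\tr A)^2-|A|^2$ for $A$ and $A'$ gives $L^{ij}B_{ij}=0$. We differentiate this twice. The Codazzi equation and the Ricci identity give $\nabla_k\nabla_lB_{ij}=\nabla_i\nabla_jB_{kl}+O(|B|)$. Therefore, locally,
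\[
|L^{ij}\nabla_i\nabla_jB|\leq C(|B|+|\nabla B|).
\]
The lemma follows from Aronszajn's unique continuation theorem \cite{Aro}, which applies to systems with a scalar elliptic principal part.
\end{proof}

\begin{Notation}
Let $\cE$ be the space of germs of shape tensors, with the sheaf topology, and let $\pi\colon\cE\to M$ be the projection. A \emph{lift} of a path $\gamma$ is a path $\hat\gamma$ in $\cE$ with $\pi\circ\hat\gamma=\gamma$.
\end{Notation}

The map $\pi$ is a surjective local homeomorphism. Its continuous sections over open sets are the shape tensors.

\begin{Lemma}\label{lem:lifts}\leavevmode
\begin{itemize}
\item[(i)] There is exactly one germ $a(y)$ at each $y\in\Gamma$, and $a\colon\Gamma\to\cE$ is continuous.
\item[(ii)] A path which ends in $\Gamma$ has at most one lift.
\item[(iii)] Let $\gamma_j\to\gamma$ uniformly on $[0,1]$, and let $\hat\gamma$ be a lift of $\gamma$. For large $j$, the path $\gamma_j$ has a lift $\hat\gamma_j$, with $\hat\gamma_j(0)\to\hat\gamma(0)$.
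\item[(iv)] A continuous section of $\pi$ over a compact set extends to a shape tensor on a neighbourhood of that set.
\end{itemize}
\end{Lemma}

\begin{proof}
Two shape tensors on a ball centred in $\Gamma$ agree on its intersection with $\Omega$, so (i) follows from Lemma \ref{lem:ucp}. That lemma also shows that $\cE$ is Hausdorff. Hence two lifts which agree at one time agree at all times, which gives (ii).

For (iii), subdivide $[0,1]$ so that $\hat\gamma$ is given by a single shape tensor on each subinterval. Consecutive tensors agree near the corresponding point of $\gamma$. So the same tensors define a lift of $\gamma_j$ for large $j$.

Finally, a local homeomorphism between locally compact Hausdorff spaces which is injective on a compact set is injective near it. Applied to the image of the section, this gives (iv).
\end{proof}

\subsection{The nullity foliation}

\begin{Definition}
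A geodesic is \emph{null} if it is everywhere tangent to $\Delta$; constant geodesics are allowed. A smooth map from a convex subset of a Euclidean space to $M$ is \emph{null} if it is a totally geodesic isometric immersion tangent to $\Delta$. A \emph{null $j$-flat} is a null map defined on $\R^j$.
\end{Definition}

These conditions pass to limits. Since $M$ is compact, every sequence of null $j$-flats has a convergent subsequence. If $\varphi$ is null and $X$ is a local isometric immersion in $\R^{n+1}$, then $X\circ\varphi$ is locally affine and the unit normal of $X$ is locally constant along $\varphi$.

On $U$, the nullity is a smooth distribution of rank $m$, with flat totally geodesic leaves (see \cite{CK}). For $T\in\Delta$, the \emph{splitting tensor} is the endomorphism $C_Tw\coloneqq-(\nabla_wT)^{\perp}$ of $\Delta^\perp$. It vanishes on an open set exactly when $\Delta$ is parallel there.

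\begin{Lemma}\label{lem:riccati}
There is $\Lambda>0$ with the following property. If $x\in U$, $T\in\Delta_x$ is a unit vector, and $\exp_x(tT)\in U$ for $|t|<\ell$, where $\ell\in(0,\infty]$, then $\|C_T\|\leq\Lambda/\ell$.
\end{Lemma}

\begin{proof}
Cover $M$ by the domains of finitely many bounded shape tensors, and let $A$ be one which is defined at $x$. Its two nonzero eigenvalues have product $\scal/2$, so they lie between uniform positive constants. By the Codazzi equation, $AC_T=\nabla_TA$ on $\Delta^\perp$. Thus $C_T$ is self-adjoint for the inner product $\langle A\cdot,\cdot\rangle$. Its eigenvalues are therefore real, and its norm is at most a uniform multiple of its spectral radius. Along the geodesic, the splitting tensor solves $C'=C^2$, so an eigenvalue $\lambda$ evolves as $\lambda/(1-t\lambda)$. This is finite for $|t|<\ell$, whence $|\lambda|\leq1/\ell$.
\end{proof}

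\begin{Definition}
An \emph{exit geodesic} from $x\in U$ is a null geodesic $\gamma\colon[0,1]\to M$ such that $\gamma(0)=x$, $\gamma([0,1))\subset U$ and $\gamma(1)\in\Gamma$.
\end{Definition}

\begin{Lemma}\label{lem:exit}
Every exit geodesic has a unique lift.
\end{Lemma}

\begin{proof}
Uniqueness is Lemma \ref{lem:lifts}(ii), and a lift exists near $t=1$. So it suffices to show that any germ can be continued along any compact null geodesic $\gamma$ in $U$.

Near each point of $\gamma$, extend $\gamma'$ to a section $S$ of $\Delta$ with $\nabla_SS=0$, by shooting null geodesics from a transversal. Finitely many flow boxes of such fields cover $\gamma$, and they do not depend on the germ. We may thus work in one box, with coordinates $(z,t)$ in which $S=\partial_t$ and $\gamma$ is the curve $z=0$.

Let $X$ be an isometric immersion defined near $(0,t_0)$. For $z$ small and all $t$ in the box, put
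\[
X'(z,t)\coloneqq X(z,t_0)+(t-t_0)\,dX(S(z,t_0)).
\]
Since $X$ maps null geodesics to straight lines, $X'=X$ near $(0,t_0)$. Let $w$ be a tangent vector at $(z,t_0)$, and let $J(t)$ be its image under the flow. Then $J$ is a Jacobi field along a null geodesic, so $J''=0$ and $|J(t)|=|w+(t-t_0)\nabla_wS|$. As $S$ lies in the kernel of the second fundamental form, we also have
\[
dX'(J(t))=dX\big(w+(t-t_0)\nabla_wS\big).
\]
Hence $X'$ is isometric, and its shape tensor is the required continuation.
\end{proof}

\section{Two consequences of convexity}\label{sec:convex}

\subsection{Convexity of the leaves}

\begin{Notation}
For $x\in U$, we put
\[
F_x\coloneqq\{v\in\Delta_x:\exp_x(tv)\in U\text{ for all }t\in[0,1]\}.
\]
\end{Notation}

This set is open and star-shaped in $\Delta_x$. The map $\exp_x$ is a local isometry from $F_x$ to the leaf through $x$. By continuity, it is null on every convex subset of $\overline{F_x}$.

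\begin{Proposition}\label{prop:convex}
For every $x\in U$, the set $F_x$ is convex. The exit geodesics from $x$ are the paths $t\mapsto\exp_x(tv)$ with $v\in\partial F_x$. For $w\in F_x$, the differential of $\exp_x$ at $w$ identifies $F_x-w$ with $F_{\exp_xw}$.
\end{Proposition}

\begin{proof}
\emph{A local statement.} Let $r(y)=2$. Embed a neighbourhood of $y$ as the graph of a convex function $u(z,t)$ over its tangent space, where $(z,t)\in\Delta_y^\perp\times\Delta_y$. Near the origin $D_z^2u$ is positive definite, so $(p,t)\coloneqq(D_zu,t)$ is a coordinate system. We restrict it to a product of balls centred at the origin. The partial Legendre transform $f(p,t)\coloneqq u-\langle p,z\rangle$ satisfies
\[
D_t^2f=D_t^2u-D_tD_zu\,(D_z^2u)^{-1}D_zD_tu.
\]
This is a Schur complement of $D^2u$. Hence $f$ is convex in $t$, and $D_t^2f$ vanishes exactly where $r=2$.

We claim that each component $O$ of the open set $\{t:(0,t)\in U\}$, in the coordinates $(p,t)$, is convex. Let $O'$ be a connected open set with compact closure in $O$. There is $\eta>0$ such that $\{|p|<\eta\}\times O'\subset U$. For each such $p$, the function $f(p,\cdot)$ agrees on $O'$ with an affine function. Being convex, it lies above this affine function everywhere, and below it on the convex hull $O''$ of $O'$. So it is affine on $O''$. Thus $r=2$ on the \emph{open} set $\{|p|<\eta\}\times O''$, which is therefore contained in $U$. This gives $O''\subset O$ and proves the claim.

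\emph{The global statement.} Suppose that $F_x$ is not convex. Take $v,w\in F_x$ with $[v,w]\not\subset F_x$, and enlarge the triangle with vertices $0,sv,sw$ from $s=0$ until it first leaves $F_x$. We obtain a triangle $\mathcal T\subset\overline{F_x}$ such that $Z\coloneqq\mathcal T\setminus F_x$ is a nonempty compact subset of the interior of the edge $e$ opposite to $0$. Note that $\exp_x(Z)\subset\Gamma$.

Let $q$ be the point of $Z$ closest to one end of $e$, and put $y\coloneqq\exp_xq$. As $y$ is a limit of points of $U$, we have $r(y)=2$, so the local statement applies at $y$. The map $\exp_x$ is null on $\mathcal T$. It therefore identifies a convex neighbourhood of $q$ in $\mathcal T$ with a subset of the slice $p=0$, affinely in the coordinate $t$. The complement of $Z$ in this neighbourhood is connected and dense, so it lies in one component $O$. The open convex set $O$ contains points of $e$ on one side of $q$, and its closure contains points of $e$ on the other side. Hence $q\in O$, which contradicts $y\in\Gamma$.

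So $F_x$ is convex. For $v\in\partial F_x$, we then have $tv\in F_x$ for $t\in[0,1)$, which forces $\exp_xv\in\Gamma$. The remaining assertions follow, since $\exp_x$ is null on $\overline{F_x}$.
\end{proof}

\subsection{Splitting along a flat}

\begin{Proposition}\label{prop:tube}
Let $K\subset M$ be a compact set over which $\pi$ has a continuous section. There is $\delta_0>0$ such that every null flat $\varphi\colon\R^j\to M$ with image in $K$ extends to a local isometry
\[
\Phi\colon B\times\R^j\to M,\qquad\Phi(o,\cdot)=\varphi,
\]
where $B$ is a Riemannian $(n-j)$-manifold in which the closed ball of radius $\delta_0$ about $o$ is compact. Each $\Phi(b,\cdot)$ is a null flat, contained either in $\Gamma$ or in $U$.
\end{Proposition}

We call $\Phi$ a \emph{tube} around $\varphi$.

\begin{proof}
By Lemma \ref{lem:lifts}(iv), there is a bounded shape tensor on a neighbourhood of $K$. Since $\varphi$ is null, it has a parallel orthonormal normal frame. For a small $\varepsilon$ independent of $\varphi$, the normal exponential map gives a local diffeomorphism from $\{|z|<\varepsilon\}\times\R^j$ into that neighbourhood. Pull back the metric and the shape tensor. We obtain an isometric immersion $X$ of this simply connected set in $\R^{n+1}$, whose second derivatives in the coordinates $(z,t)$ are uniformly bounded.

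The differential of $X$ is constant along $z=0$, because $\varphi$ is null and the frame is parallel. After a rigid motion, we therefore have
\[
X(z,t)=(z,t,0)+O(|z|^2),\qquad DX(z,t)=(\id,0)+O(|z|),
\]
uniformly in $t$ and $\varphi$. For small $\varepsilon$, it follows that a neighbourhood of $z=0$ is mapped diffeomorphically onto the graph of a bounded function $u$ on $\{|z|<\varepsilon/2\}\times\R^j$. Up to a reflection, $u$ is convex. A bounded convex function on $\R^j$ is constant, so $u$ does not depend on $t$. The graph is thus a Riemannian product $B\times\R^j$, and $B$ has uniform size.

The $\R^j$-directions of a product are null, and its rank is constant along them. So $\Phi^{-1}(\Omega)$ is invariant under translations of $\R^j$. The same holds for its closure, which is $\Phi^{-1}(\Gamma)$ because $\Phi$ is open.
\end{proof}

\section{The non-cylindrical case}\label{sec:noncyl}

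\begin{Definition}
A point is \emph{cylindrical} if it lies on a null $(n-3)$-flat which is contained either in $\Gamma$ or in $U$. We denote by $K$ the set of points which are not cylindrical.
\end{Definition}

A point $x\in U$ is cylindrical exactly when $F_x$ contains a hyperplane of $\Delta_x$. It makes no difference whether the hyperplane is linear or affine, since an open convex set is invariant under the translations of any affine subspace it contains. The goal of this section is the following result.

\begin{Proposition}\label{prop:noncyl}
If $K\neq\varnothing$, then $\Omega\neq\varnothing$ and there is a shape tensor on $M$.
\end{Proposition}

\subsection{The set of non-cylindrical points}

\begin{Lemma}\label{lem:saturated}
The set $K\cap\Gamma$ is open and closed in $\Gamma$. A null geodesic which meets $K$ is contained in $K$.
\end{Lemma}

\begin{proof}
The set $\Gamma\setminus K$ is closed, by compactness of the space of null flats. It is open in $\Gamma$ by Proposition \ref{prop:tube}, which applies to $\Gamma$ by Lemma \ref{lem:lifts}(i).

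Next, let $x\in U$, $v\in\partial F_x$ and $y\coloneqq\exp_xv$. We show that $x$ is cylindrical if and only if $y$ is. If $F_x$ contains a linear hyperplane $H$, then $v+H\subset\partial F_x$, and its image is a null flat through $y$ contained in $\Gamma$. Conversely, suppose that $y$ is cylindrical. For $t<1$ close to $1$, the point $\exp_x(tv)$ lies in a tube through $y$, hence on a null $(n-3)$-flat contained in $U$. By Proposition \ref{prop:convex}, $F_x$ contains a hyperplane.

Now let $\gamma$ be a null geodesic. We check that the property $\gamma(t)\in K$ is constant near any time $t_0$. If $\gamma(t_0)\in U$, this follows from Proposition \ref{prop:convex}. If $\gamma(t_0)\in\Gamma$, the first paragraph takes care of the nearby times with $\gamma(t)\in\Gamma$. From any other nearby time, we follow $\gamma$ towards $t_0$ until it first meets $\Gamma$, and use the second paragraph.
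\end{proof}

\begin{Lemma}\label{lem:bounded}
There is $R_0$ such that every point of $K$ is joined to $K\cap\Gamma$ by a null geodesic of length at most $R_0$. Moreover, $K$ is compact.
\end{Lemma}

\begin{proof}
For $x\in K\cap U$, we have $\partial F_x\neq\varnothing$. Suppose that there are $x_j\in K\cap U$ such that a point $v_j$ of $\partial F_{x_j}$ nearest to the origin satisfies $|v_j|\to\infty$. The convex set $F_{x_j}-v_j$ contains an open ball of radius $|v_j|$ with $0$ on its boundary. It lies in the half-space bounded by the tangent hyperplane of that ball at $0$. Identify each $\Delta_{x_j}$ isometrically with $\R^m$, so that this half-space is a fixed one, with boundary $H$. Then the sets $F_{x_j}-v_j$ converge to the half-space, and each point of $H$ is a limit of points of their boundaries.

Along a subsequence, the null maps $w\mapsto\exp_{x_j}(v_j+w)$ converge to a null map on the closed half-space. Its restriction to $H$ is a null $(n-3)$-flat contained in $\Gamma$, passing through $y\coloneqq\lim\exp_{x_j}v_j$. But $y\in K$ by Lemma \ref{lem:saturated}, a contradiction. This proves the existence of $R_0$.

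By passing to a limit of such geodesics, every point of $\overline K$ is joined to the closed set $K\cap\Gamma$ by a null geodesic. So it belongs to $K$, by Lemma \ref{lem:saturated}.
\end{proof}

\subsection{The canonical germ}

\begin{Lemma}\label{lem:section}
The map $\pi$ has a continuous section over $K$.
\end{Lemma}

\begin{proof}
\emph{Definition of the section.} On $K\cap\Gamma$, we use the section $a$ of Lemma \ref{lem:lifts}(i). Let $x\in K\cap U$. The open convex set $F_x$ contains no hyperplane. So it is the product of a linear subspace with a line-free open convex set of dimension $d\geq2$. The boundary of the latter is homeomorphic to $\Sph^{d-1}$ or $\R^{d-1}$. Hence $\partial F_x$ is nonempty and connected.

For $v\in\partial F_x$, let $a_v\in\pi^{-1}(x)$ be the initial point of the lift of $t\mapsto\exp_x(tv)$, given by Lemma \ref{lem:exit}. By Lemma \ref{lem:lifts}(ii) and (iii), $a_v$ depends continuously on $v$. As $\pi^{-1}(x)$ is discrete, $a_v$ does not depend on $v$. We call it $a(x)$.

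\emph{Continuity along a null geodesic $\gamma$ in $K$.} Suppose first that $x\coloneqq\gamma(t_0)\in U$, and fix $v\in\partial F_x$. For $t$ near $t_0$, we have $\gamma(t)=\exp_xw_t$ with $w_t\in F_x$ small. The images of the segments $[w_t,v]$ are exit geodesics which vary continuously with $t$. So $a(\gamma(t))\to a(x)$ as $t\to t_0$, by Lemma \ref{lem:lifts}(ii) and (iii).

Suppose next that $\gamma(t_0)\in\Gamma$, and let $A$ be a shape tensor near this point. For $t$ close to $t_0$, we claim that $a(\gamma(t))$ is the germ of $A$. This is clear if $\gamma(t)\in\Gamma$. Otherwise, following $\gamma$ towards $t_0$ gives an exit geodesic from $\gamma(t)$ inside the domain of $A$, and $A$ provides its lift.

\emph{Continuity on $K$.} Let $x_j\to x$ in $K$. By Lemma \ref{lem:bounded}, there are null geodesics $\gamma_j\colon[0,1]\to K$ of length at most $R_0$ from $x_j$ to $\Gamma$. Along a subsequence, they converge to a null geodesic $\gamma$ in $K$. By the previous step, $a\circ\gamma$ and $a\circ\gamma_j$ are lifts. The latter is the only lift of $\gamma_j$. Hence Lemma \ref{lem:lifts}(iii) gives $a(x_j)\to a(x)$ along this subsequence. The argument applies to every subsequence of $(x_j)$, so $a$ is continuous.
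\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:noncyl}]
By Lemma \ref{lem:bounded}, $K$ is closed and $\Gamma\neq\varnothing$. In view of Lemma \ref{lem:section}, it remains to show that $K$ is open, for then $K=M$.

Suppose that $x\in K$ is a limit of cylindrical points. Passing to a limit of their flats, we find a null $(n-3)$-flat $\varphi$ through $x$. It lies in $K$ by Lemma \ref{lem:saturated}. By Lemma \ref{lem:section}, Proposition \ref{prop:tube} applies to $K$, so $\varphi$ is contained either in $\Gamma$ or in $U$. Thus $x$ is cylindrical, a contradiction.
\end{proof}

\section{The cylindrical case}\label{sec:cyl}

\begin{Proposition}\label{prop:cyl}
If every point is cylindrical, then $\dim\overline M\leq3$.
\end{Proposition}

By the de Rham theorem, it suffices to find a parallel distribution of rank at least $n-3$ on $M$ which is contained in the nullity. If $\Gamma=\varnothing$, then Lemma \ref{lem:riccati} shows that $\Delta$ itself is parallel. So we assume in this section that $K=\varnothing$ and $\Gamma\neq\varnothing$.

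\subsection{Leaves away from $\Gamma$}

\begin{Notation}
We put $\rho\coloneqq0$ on $\Gamma$, and
\[
\rho(x)\coloneqq\inf\{\dist(\exp_xv,\Gamma):v\in F_x\}\quad\text{for }x\in U.
\]
We denote $G\coloneqq\{\rho>0\}$.
\end{Notation}

By Proposition \ref{prop:convex}, $\rho$ is constant on each leaf, and $F_x=\Delta_x$ for $x\in G$.

\begin{Lemma}\label{lem:lipschitz}
The function $\rho$ is $1$-Lipschitz, and $\Delta$ is parallel on the open set $G$.
\end{Lemma}

\begin{proof}
Let $\rho(x)=c>0$, and let $\beta\colon[0,c)\to M$ be a unit speed geodesic from $x$. It lies in $U$. Define $\omega$ by $\omega(0)=0$ and
\[
\omega'(s)=\max\{\|C_T\|:T\in\Delta_{\beta(s)},\ |T|=1\}.
\]
Let $T(s)$ be any unit section of $\Delta$ along $\beta$ which is parallel for the connection induced on $\Delta$. Then $|\nabla_sT|\leq\omega'$. Put $h(s,t)\coloneqq\exp_{\beta(s)}(tT(s))$. As long as the geodesic $h(s,\cdot)$ stays in $U$, it is null, so that $|\partial_sh|\leq1+|t|\omega'(s)$. Since $\dist(h(0,t),\Gamma)\geq c$, we get
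\begin{equation}\label{eq:drift}
\dist(h(s,t),\Gamma)\geq c-s-|t|\,\omega(s),
\end{equation}
provided that $h([0,s]\times(-|t|,|t|))\subset U$. By continuity in $|t|$, this proviso holds whenever the right-hand side of \eqref{eq:drift} is positive.

Every unit vector of $\Delta_{\beta(s)}$ occurs as $T(s)$. So Lemma \ref{lem:riccati} gives $\omega'(s)\leq\Lambda\omega(s)/(c-s)$, and Gr\"onwall's inequality gives $\omega\equiv0$. In particular, the splitting tensor vanishes at $x$. Moreover, \eqref{eq:drift} now yields $\rho(\beta(s))\geq c-s$. Both assertions follow.
\end{proof}

\begin{Remark}\label{rem:product}
Let $N$ be a simply connected integral surface of $\Delta^\perp$, immersed in $G$. A parallel frame identifies $\Delta|_N$ with $N\times\R^m$. The exponential map is then a local isometry $N\times\R^m\to G$, because the Jacobi fields obtained by moving along $N$ are parallel. The surface $N$ has curvature $\scal/2$.
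\end{Remark}

The next lemma is a standard consequence of the methods of Cheeger and Gromoll.

\begin{Lemma}\label{lem:strip}
Let $\Sigma$ be a complete manifold with nonnegative sectional curvature. Assume that $\partial\Sigma$ is totally geodesic and has two components, both isometric to $\R^m$. Then $\Sigma$ is flat.
\end{Lemma}

\begin{proof}
The distances $d_0,d_1$ to the two components are concave (the proof of Theorem 1.10 in \cite{CG72} applies to each component). A nonnegative concave function on $\R^m$ is constant, so $d_0$ has a constant value $c$ on the second component. Then $d_0+d_1\geq c$, with equality at the midpoint of a shortest segment between the components. A concave function with an interior minimum is constant. So $d_0=c-d_1$ is affine, its gradient is parallel, and $\Sigma=[0,c]\times\R^m$.
\end{proof}

\begin{Lemma}\label{lem:superlevel}
For all sufficiently small $\eta>0$, the compact set $\{\rho\geq\eta\}$ is locally convex.
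\end{Lemma}

\begin{proof}
Assume that $\eta^2$ times the maximum of the sectional curvature is at most $1$. Let $\beta\colon[0,\ell]\to G$ be a geodesic with $\rho\geq\eta$ at both ends. It suffices to show that $\rho\geq\eta$ along $\beta$. By Remark \ref{rem:product}, we may slide $\beta$ along the leaves, and assume that it is orthogonal to $\Delta$ and has unit speed.

The leaves through $\beta$ form a totally geodesic immersed hypersurface $\psi\colon[0,\ell]\times\R^m\to G$. Let $\nu$ be its unit normal, and put
\[
\Psi(\sigma,t,s)\coloneqq\exp_{\psi(\sigma,t)}(s\nu),\qquad|s|<\eta.
\]
By the Rauch--Berger comparison, $\Psi$ is a local diffeomorphism. Moreover $\Psi^*g=ds^2+g_s$, where the metrics $g_s$ are uniformly equivalent to the flat metric $g_0$. Let $\Sigma_s$ be the complete manifold $([0,\ell]\times\R^m,g_s)$. Its shape operator $S$ in $M$ solves $S'=-S^2-R(\cdot,\partial_s)\partial_s$ with $S(0)=0$, so it is semidefinite. By the Gauss equation,
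\begin{equation}\label{eq:gauss}
\sec_{\Sigma_s}(P)\geq\sec_M(P)\geq0
\end{equation}
for every plane $P$ tangent to $\Sigma_s$.

By Lemma \ref{lem:lipschitz}, the geodesics $s\mapsto\Psi(0,0,s)$ and $s\mapsto\Psi(\ell,0,s)$ stay in $G$. Remark \ref{rem:product} then shows that the two boundary components of $\Sigma_s$ are null $m$-flats, and that
\begin{equation}\label{eq:sides}
\rho(\Psi(\sigma,t,s))\geq\eta-|s|\quad\text{for }\sigma\in\{0,\ell\}.
\end{equation}
So $\Sigma_s$ is flat by Lemma \ref{lem:strip}. By \eqref{eq:gauss}, the curvature of $M$ vanishes on all planes tangent to $\Sigma_s$. For any shape tensor $A$, the positive semidefinite form $\langle A\cdot,\cdot\rangle$ thus has rank at most one on the hyperplane $T\Sigma_s$, and hence rank at most two. Therefore, the open set $\Psi(\{0<\sigma<\ell\})$ is contained in $U$.

Finally, take a path of length less than $\eta$ starting at $\psi(\sigma,t)$, with $0<\sigma<\ell$, and lift it through $\Psi$. If the lift never reaches $\sigma\in\{0,\ell\}$, the path stays in $U$. If it reaches this set at height $s$, the remaining length is less than $\eta-|s|$, and the path stays in $U$ by \eqref{eq:sides}. Hence $\dist(\psi(\sigma,t),\Gamma)\geq\eta$, as required.
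\end{proof}

\subsection{The parallel distribution}

\begin{Lemma}\label{lem:near}
There are $\delta>0$ and a parallel distribution $\cD\subset\Delta$ of rank $n-3$ on $\{\rho<\delta\}$.
\end{Lemma}

\begin{proof}
Apply Proposition \ref{prop:tube} to $\Gamma$, and take $3\delta$ smaller than $\delta_0$ and than the injectivity radius of $M$. Each $y\in\Gamma$ is cylindrical, so a tube through $y$ defines a parallel null distribution of rank $n-3$ on the ball $B(y,3\delta)$. On $\Omega$, this distribution must be $\Delta$. Since every ball centred in $\Gamma$ meets $\Omega$, the distribution does not depend on the tube. For the same reason, the distributions given by $y$ and $y'$ agree on $B(y',\delta)$ when $\dist(y,y')<2\delta$.

We obtain a parallel distribution $\cD$ on $\Gamma_\delta\coloneqq\{\dist(\cdot,\Gamma)<\delta\}$. The tubes also show that every point of $U\cap\Gamma_\delta$ lies on a null $(n-3)$-flat which is tangent to $\cD$ and contained in $U\cap\Gamma_\delta$.

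Now let $x\in U$ with $\rho(x)<\delta$. The set of $v\in F_x$ with $\exp_xv\in\Gamma_\delta$ is nonempty. By Proposition \ref{prop:convex}, it is a union of affine hyperplanes of $\Delta_x$, along which $\exp_x$ is tangent to $\cD$. Two of these hyperplanes which meet are equal, so they are all parallel. Define $\cD_x$ to be their common direction. Equivalently, $\cD_x$ is obtained by parallel transport back along any null geodesic in $U$ from $x$ to $\Gamma_\delta$. This agrees with the previous definition on $U\cap\Gamma_\delta$.

It remains to see that the extension is parallel. Let $z(s)$ be a short curve through $x$. Choose $v(s)\in F_{z(s)}$ smoothly, with $\exp v(s)\in\Gamma_\delta$. On the parametrised surface $(s,t)\mapsto\exp(tv(s))$, the field $\partial_t$ is null. So the pull-back of the Levi-Civita connection is flat. As $\cD$ is parallel along the curve $t=1$ and along the $t$-curves, it is parallel along $z$.
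\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cyl}]
Take $\eta<\delta$ as in Lemma \ref{lem:superlevel}. The compact locally convex set $\{\rho\geq\eta\}$ has finitely many components. Each is a topological manifold, possibly with boundary (see Theorem 1.6 in \cite{CG72}). Those of dimension less than $n$ lie in $\{\rho=\eta\}$, so $\cD$ is defined near them. Let $Q$ be a component of dimension $n$. Its boundary is nonempty because $\Gamma\neq\varnothing$, and $\cD$ is defined near $\partial Q$. It suffices to extend $\cD$ from a neighbourhood of $\partial Q$ to a parallel subbundle of $\Delta$ on $Q$.

On the universal cover $\tilde Q$, the bundle $\Delta$ has a parallel orthonormal frame. The flows of this frame are complete, since $Q$ is a union of complete leaves, and the dual $1$-forms are exact. Hence $\tilde Q=N\times\R^m$, where $N$ is a complete, simply connected, locally convex surface with nonempty boundary. Its curvature is at least $\min\scal/2>0$. Shortest paths between interior points of $N$ are geodesics in its interior, so $N$ is compact by the Bonnet--Myers argument. Therefore $N$ is a closed disc, and $\partial\tilde Q$ is connected.

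In the parallel frame, $\cD$ is a locally constant hyperplane of $\R^m$ near $\partial\tilde Q$. So it is constant along $\partial\tilde Q$, and extends to a parallel distribution on $\tilde Q$. This extension is invariant under deck transformations, because it is so near the boundary. It descends to $Q$, which concludes the proof.
\end{proof}

\section{Realisation and moduli spaces}\label{sec:real}

\subsection{Souls of dimension different from three}

\begin{proof}[Proof of Theorem \ref{th:soul}(i)]
Consider first any isometric immersion $X$ of $\overline M\times\R^k$ in $\R^{n+1}$. The coordinate fields of $\R^k$ are parallel and lie in the kernel of its shape operator, so $dX$ maps them to constant vectors. Up to a rigid motion, we thus have $X=\overline X\times\id$, where $\overline X$ immerses $\overline M$ in $\R^{n+1-k}$. By Sacksteder's theorem \cite{Sac60}, an isometric immersion in codimension one of a closed nonnegatively curved manifold of dimension at least two is an embedding onto the boundary of a convex body. So we only need to show that $X$ exists and is unique.

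If $\dim\overline M=2$, the soul is a positively curved sphere. Existence is the solution of the classical Weyl problem, and uniqueness is the rigidity of closed convex surfaces (see \cite{Nir} and \cite{Pog}).

If $\dim\overline M\geq4$, some point is not cylindrical, by Proposition \ref{prop:cyl}. Proposition \ref{prop:noncyl} gives a shape tensor on $M$, hence an isometric immersion of $\tilde M$. It also gives $\Omega\neq\varnothing$. Any two shape tensors on $\tilde M$ agree over $\Omega$, hence everywhere by the local argument of Lemma \ref{lem:ucp}. This proves uniqueness.
\end{proof}

\subsection{Souls of dimension three}

\begin{proof}[Proof of Theorem \ref{th:soul}(ii)]
\emph{The metric.} Choose a smooth nondecreasing function $\vartheta\colon[0,1]\to[0,\arctan2]$, with $\vartheta(t)=t$ near $0$ and $\vartheta=\arctan2$ near $1$. Define $f$ on $[0,2]$ by $f(0)=0$ and
\[
f'(t)\coloneqq\begin{cases}\cos\vartheta(t)&\text{if }0\leq t\leq1,\\ \frac12\sin\vartheta(2-t)&\text{if }1\leq t\leq2.\end{cases}
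\]
Both expressions equal $1/\sqrt5$ near $t=1$. So $f$ is smooth and concave, and $f'>0$ on $[0,2)$. Put $h(t)\coloneqq f(2-t)$ and
\[
g\coloneqq dt^2+f(t)^2d\theta_1^2+h(t)^2d\theta_2^2,\qquad\theta_1,\theta_2\in\R/2\pi\Z.
\]
Near $t=0$, we have $f=\sin t$ and $h=f(2)-\frac12(1-\cos t)$. The symmetric formulas hold near $t=2$. Hence $g$ is a smooth metric on $\Sph^3$, in which the $\theta_1$-circles collapse at $t=0$ and the $\theta_2$-circles at $t=2$. The eigenvalues of its curvature operator are
\[
-\frac{f''}{f},\qquad-\frac{h''}{h},\qquad-\frac{f'h'}{fh}.
\]
The first two are nonnegative, and the third is positive for $0<t<2$. Near $t=0$, they equal $1$, $\cos t/(2h)$ and $\cos t/(2h)$. So the sectional curvature is nonnegative, the scalar curvature is positive, and the rank is three on a solid torus $W\coloneqq\{t<t_0\}$.

\emph{Local embeddings.} We have $f'^2+4h'^2=1$ on $[0,1+\varepsilon)$, for some $\varepsilon>0$. On this region, the formula
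\begin{equation}\label{eq:model}
X\coloneqq\big(f(t)e^{i\theta_1},\,2h(t)e^{i\theta_2/2}\big)\in\mathbb C^2
\end{equation}
therefore defines smooth local isometric embeddings, including along $t=0$. The isometry $(t,\theta_1,\theta_2)\mapsto(2-t,\theta_2,\theta_1)$ provides them on $\{t>1-\varepsilon\}$. Thus $g$ is admissible, and so is its product with a flat torus $\mathbb T^{n-3}$.

\emph{No global immersion.} Suppose that $Y$ is a $C^2$ isometric immersion of $(\Sph^3,g)\times\R^{n-3}$ in $\R^{n+1}$. Pull it back to $\tilde W\times\R^{n-3}$, where $\tilde W$ is the universal cover of $W$. There, $X\times\id$ is another isometric immersion. The Gauss equation holds for $C^2$ immersions by approximation, and the rank is three. So the two second fundamental forms agree up to a constant sign. Integrating the equations for the moving frames, we see that the two immersions differ by a rigid motion. But $Y$ is invariant under $\theta_2\mapsto\theta_2+2\pi$, whereas this translation changes the sign of the nonzero second component of \eqref{eq:model}. This is a contradiction.
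\end{proof}

Theorem \ref{th:main} follows, since the soul of a metric on $\Sph^n$ is $\Sph^n$ itself.

\begin{Remark}
Li and Weinstein observed that an admissible metric on $\Sph^n$, $n\geq3$, embeds if and only if it is a smooth limit of locally embeddable metrics of positive sectional curvature (see the introduction of \cite{LW}). Such an approximation therefore always exists for $n\geq4$, and does not exist for the metric above.
\end{Remark}

\subsection{Moduli spaces}

We conclude by adapting the treatment of $\Sph^2$ and $\RP^2$ in \cite{Bel} and \cite{Nav}.

\begin{Notation}
Let $\mathcal B$ be the set of convex bodies in $\R^{n+1}$ with Steiner point at the origin, whose boundary is smooth and has positive scalar curvature. We give it the $C^\infty$ topology of radial functions on $\Sph^n$. Let $\mathcal B^\pm\coloneqq\{D\in\mathcal B:D=-D\}$.
\end{Notation}

\begin{Proposition}\label{prop:moduli}
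For $n\geq4$, there are homeomorphisms
\[
\mathscr M(\Sph^n)\simeq\mathcal B/\Or_{n+1}(\R),\qquad\mathscr M(\RP^n)\simeq\mathcal B^\pm/\Or_{n+1}(\R).
\]
\end{Proposition}

\begin{proof}
Pulling back the metric of $\partial D$ by its radial parametrisation defines a continuous map $\mathcal B/\Or_{n+1}(\R)\to\mathscr M(\Sph^n)$. It is bijective by Theorem \ref{th:soul}(i).

Let $g_j\to g$ be admissible metrics. Let $X_j$ be their embeddings, onto the boundaries of $D_j\in\mathcal B$. For $l\geq4$ and $\alpha\in(0,1)$, Section 3 of \cite{LW} bounds the $C^{l,\alpha}$ norm of $X_j$, after a translation, in terms of $\|g_j\|_{C^{l,\alpha}}$ and of a positive lower bound on the scalar curvature. So every subsequence of $(X_j)$ has a further subsequence converging smoothly to an isometric immersion of $g$. By uniqueness, the classes $[D_j]$ converge to the class of the body realising $g$. Hence the inverse map is continuous.

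If $g$ is lifted from $\RP^n$, uniqueness shows that the deck involution acts on $\partial D$ by a rigid motion. This motion fixes the Steiner point, so it is an orthogonal involution. It has no fixed point on $\partial D$, so it equals $-\id$. Hence the metric on $\RP^n$ is isometric to $\partial D/\{\pm1\}$ with $D\in\mathcal B^\pm$. The preceding arguments now give the second homeomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:moduli}]
Let $q_D$ be the gauge of $D\in\mathcal B$. For $s\in[0,1]$, let $D_s$ be the body with gauge $(1-s)q_D+s|\cdot|$, translated so that its Steiner point is the origin. Before translation, its polar is a Minkowski combination of the polar of $D$ and the unit ball. The boundary of $D_s$ is smooth, and has positive principal curvatures for $s>0$. So $(s,D)\mapsto D_s$ is a continuous contraction of $\mathcal B$ to the unit ball. It is $\Or_{n+1}(\R)$-equivariant and preserves $\mathcal B^\pm$. By Proposition \ref{prop:moduli}, both moduli spaces are contractible.
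\end{proof}

\begin{thebibliography}{99}

\bibitem{Ale} A.~D. Alexandrov. \emph{Selected works, Part II: Intrinsic geometry of convex surfaces}. Chapman \& Hall/CRC, 2005.

\bibitem{Aro} N.~Aronszajn. A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order. \emph{J. Math. Pures Appl.}, 36:235--249, 1957.

\bibitem{Bel} I.~Belegradek. The Gromov--Hausdorff hyperspace of nonnegatively curved $2$-spheres. \emph{Proc. Amer. Math. Soc.}, 146:1757--1764, 2018.

\bibitem{CG71} J.~Cheeger and D.~Gromoll. The splitting theorem for manifolds of nonnegative Ricci curvature. \emph{J. Differential Geom.}, 6:119--128, 1971.

\bibitem{CG72} J.~Cheeger and D.~Gromoll. On the structure of complete manifolds of nonnegative curvature. \emph{Ann. of Math.}, 96:413--443, 1972.

\bibitem{CK} S.-S. Chern and N.~H. Kuiper. Some theorems on the isometric imbedding of compact Riemann manifolds in Euclidean space. \emph{Ann. of Math.}, 56:422--430, 1952.

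\bibitem{DFT} M.~Dajczer, L.~Florit, and R.~Tojeiro. On deformable hypersurfaces in space forms. \emph{Ann. Mat. Pura Appl.}, 174:361--390, 1998.

\bibitem{DG} M.~Dajczer and D.~Gromoll. Rigidity of complete Euclidean hypersurfaces. \emph{J. Differential Geom.}, 31:401--416, 1990.

\bibitem{DT} M.~Dajczer and R.~Tojeiro. \emph{Submanifold theory: beyond an introduction}. Springer, 2019.

\bibitem{FZ} L.~Florit and W.~Ziller. Geometric graph manifolds with non-negative scalar curvature. \emph{J. Lond. Math. Soc.}, 104, 2021.

\bibitem{GL} P.~Guan and Y.~Y. Li. The Weyl problem with nonnegative Gauss curvature. \emph{J. Differential Geom.}, 39:331--342, 1994.

\bibitem{HZ} J.~Hong and C.~Zuily. Isometric embedding of the $2$-sphere with nonnegative curvature in $\R^3$. \emph{Math. Z.}, 219:323--334, 1995.

\bibitem{LW} Y.~Y. Li and G.~Weinstein. A priori bounds for co-dimension one isometric embeddings. \emph{Amer. J. Math.}, 121:945--965, 1999. arXiv:math/9807130.

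\bibitem{Nav} D.~Navarro. Contractibility of moduli spaces of $\mathrm{RCD}(0,2)$-structures. arXiv preprint, 2022.

\bibitem{Nir} L.~Nirenberg. The Weyl and Minkowski problems in differential geometry in the large. \emph{Comm. Pure Appl. Math.}, 6:337--394, 1953.

\bibitem{Pog} A.~V. Pogorelov. \emph{Extrinsic geometry of convex surfaces}. American Mathematical Society, 1973.

\bibitem{Sac60} R.~Sacksteder. On hypersurfaces with no negative sectional curvatures. \emph{Amer. J. Math.}, 82:609--630, 1960.

\bibitem{Sac62} R.~Sacksteder. The rigidity of hypersurfaces. \emph{J. Math. Mech.}, 11:929--939, 1962.

\end{thebibliography}

\end{document}
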